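\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\begin{document}

\title[Normal covering numbers]{The normal covering number of the symmetric groups of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the normal covering number of $\Sym(n)$ exactly for every sufficiently large even $n$, proving in these degrees a conjecture of Bubboloni, Praeger and Spiga. We also determine asymptotically the normal covering number of $\Alt(n)$ when $n$ is an odd multiple of $3$, and we disprove the conjectured formula for $\Alt(n)$ with $n$ even.
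\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

This paper concerns the number of conjugacy classes of proper subgroups needed to cover a symmetric or alternating group. A \emph{basic set} for a finite non-cyclic group $G$ is a set of pairwise non-conjugate proper subgroups whose conjugates cover $G$. The least size of a basic set is the \emph{normal covering number} $\gamma(G)$. The study of $\gamma(\Sym(n))$ was begun in~\cite{BP}, and it was the main motivation for the classification, by Guest, Morris, Praeger and Spiga~\cite{GMPS}, of the primitive groups containing a permutation with at most four cycles.

Suppose that $n$ is not a prime power, let $p_1<p_2$ be its two smallest prime divisors, and put
\[
g(n)=\frac n2\left(1-\frac1{p_1}\right)\left(1-\frac1{p_2}\right)+2.
\]
Bubboloni, Praeger and Spiga~\cite[Proposition~3.1]{BPS14} proved that
\begin{equation}\label{upper}
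\gamma(\Sym(n))\le g(n)\quad\textrm{and}\quad\gamma(\Alt(n))\le g(n).
\end{equation}
They conjectured that $\gamma(\Sym(n))=g(n)$ whenever $n\ne p_1p_2$; see~\cite[Conjecture~1]{BPS14} and~\cite[Problem~18.23]{Kourovka}. Mar\'oti found counterexamples of odd degree. These are presented in~\cite[Section~2]{BPS19}, where the case of even degree is left open. We prove the conjecture for all large even degrees.

\subsection{Main theorems and proof strategy.}

Write $P_k=\Sym(k)\times\Sym(n-k)$.

\begin{theorem}\label{MAIN}
Let $n$ be a sufficiently large even integer which is neither a power of $2$ nor twice a prime, and let $p$ be the smallest odd prime divisor of $n$. Then
\[
\gamma(\Sym(n))=\frac n4\left(1-\frac1p\right)+2.
\]
Moreover, if $p\le n^{9/10}$, then in every basic set of this size consisting of maximal subgroups, the intransitive members are, up to conjugacy, precisely the groups $P_k$ with $k<n/2$ and $\gcd(k,2p)=1$.
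\end{theorem}

For the two excluded families, Eberhard and Mellon~\cite[Proposition~4.1]{EM} showed that $\gamma(\Sym(n))=\lfloor n/4\rfloor+1$ when $n>36$. So $\gamma(\Sym(n))$ is now known for all but finitely many even $n$. We have not computed the threshold. The second assertion of Theorem~\ref{MAIN} is the description of the minimal basic sets predicted in~\cite[Conjecture~3]{BPS14}. Its hypothesis can fail only when $n=2^ap$, and it cannot be omitted (Remark~\ref{fourp}).

For alternating groups of odd degree no formula was conjectured in~\cite{BPS14}. We obtain the following.

\begin{theorem}\label{ALT}
Let $n$ be odd, and let $p$ be the smallest prime divisor of $n$ greater than $3$, with the convention that $1/p=0$ if there is none. As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] If $9\mid n$ and $5\nmid n$, then $\gamma(\Alt(n))=\frac{5}{18}n+o(n)$.
\item[(ii)] For all other multiples of $3$, we have $\gamma(\Alt(n))=\frac n3(1-\frac1p)+o(n)$.
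\item[(iii)] If $3\nmid n$, then $\frac n3(1-\frac1p)-o(n)\le\gamma(\Alt(n))\le\frac n3+1$.
\end{enumerate}
\end{theorem}

Finally, \cite[Conjecture~2]{BPS14} asserts that $\gamma(\Alt(n))=g(n)$ for even $n\ne 2p_2,12$. We show in Remark~\ref{false} that this fails infinitely often, by an amount linear in $n$.

Our starting point is a translation into additive combinatorics due to Eberhard and Mellon~\cite{EM}. The integers $k$ for which $P_k$ is missing from a basic set form a subset $X$ of $\Z/n\Z$. Each solution of $x+y+z=0$ in $X$ gives a permutation with three cycles which has to be covered by a transitive subgroup, and by~\cite{GMPS} this is rarely possible when $\gcd(x,y,n)=1$.

For Theorem~\ref{MAIN} we must show that the odd elements of $X$ are all divisible by one prime. We consider an offending element which is coprime to as many residues as possible, and apply an inequality for random sets of primes. The margin in this inequality absorbs the contribution of the transitive subgroups when $p\le n^{1/7}$, and larger $p$ are treated by counting in residue classes. Theorem~\ref{ALT} rests on a version of Kneser's theorem for coprime solutions of $x+y+z=0$ (Theorem~\ref{kneser}).

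\subsection{Motivation and earlier work.}

The linear growth of $\gamma(\Sym(n))$ and $\gamma(\Alt(n))$ was established in~\cite{BPS13}, and better constants were obtained in~\cite{BPS19,EM}. For general even $n$, the bound in~\cite{EM} is $\gamma(\Sym(n))\ge n/6-o(n)$. This agrees with $g(n)$ up to $o(n)$ when $6\mid n$, and only then. For odd $n$ with smallest prime divisor $p$, it is shown in~\cite[Section~5]{EM} that $\gamma(\Alt(n))\ge n/3-O(n/p^{1/3})-o(n)$. The value $4/15$, which Theorem~\ref{ALT} gives when $15\mid n$, was anticipated in~\cite{EM}.

Normal coverings arise in Galois theory. A monic polynomial in $\Z[x]$ is \emph{intersective} if it has a root modulo every positive integer but no rational root. Let $r(G)$ be the least number of irreducible factors of an intersective polynomial with Galois group $G$. Bubboloni and Sonn~\cite[Corollary~B and Section~5]{BS} proved that $\gamma(\Sym(n))\le r(\Sym(n))\le g(n)$. They showed that the first inequality is an equality for odd $n$, and left the even case open. Theorem~\ref{MAIN} therefore has the following consequence.

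\begin{corollary}
For $n$ and $p$ as in Theorem~\ref{MAIN}, we have $r(\Sym(n))=\gamma(\Sym(n))=\frac n4(1-\frac1p)+2$.
\end{corollary}

\subsection{Structure of the paper}
Section~\ref{sec2} collects the facts that we need about permutations with two or three cycles. Section~\ref{sec3} contains the inequality for random sets of primes, and Theorem~\ref{MAIN} is proved in Section~\ref{sec4}. The coprime version of Kneser's theorem is proved in Section~\ref{sec5}, and the alternating groups are treated in Section~\ref{sec6}.

\section{Permutations with two or three cycles}\label{sec2}

\begin{notation}
Throughout, $n$ is large, and asymptotic notation refers to $n\to\infty$, uniformly in all other parameters unless these are declared fixed. We write $\Z_n=\Z/n\Z$ and identify it with $\{0,\ldots,n-1\}$. For a divisor $b$ of $n$ with $1<b<n$, we put $W_b=\Sym(b)\wr\Sym(n/b)$. A permutation whose cycle lengths are all divisible by $b$ lies in a conjugate of $W_b$. For $x\in\Z_n$, we put
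\[
\theta(x)=\prod_{q\mid\gcd(x,n)}\left(1-\frac1q\right),
\]
where $q$ runs over primes. We use freely that $\theta(x)\ge\varphi(n)/n=n^{-o(1)}$, and that the number $\tau(m)$ of divisors of any $m\le n$ is at most $n^{o(1)}$.

A \emph{triple} in an abelian group always means an ordered triple with sum zero. A triple in $\Z_n$ is \emph{coprime} if no prime divisor of $n$ divides all of its entries. If the entries are non-zero, then either they or their negatives, read in $\{1,\ldots,n-1\}$, form a partition of $n$. We call this partition the \emph{type} of the triple. A coprime triple with non-zero entries is \emph{exceptional} if its type is the cycle type of an element of a transitive group not containing $\Alt(n)$. We call $y$ a \emph{partner} of $x$ if $(x,y,-x-y)$ is exceptional.
\end{notation}

\begin{lemma}\label{prim}
Let $H$ be a primitive group of large degree $n$ not containing $\Alt(n)$.
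\begin{enumerate}
\item[(i)] If $\ell<n^{1/3}$ is prime, then no element of $H$ has one cycle of length $\ell$ or $2\ell$ and all its other cycles of length coprime to $\ell$.
\item[(ii)] Suppose that an element of $H$ has three cycles, whose lengths have greatest common divisor $1$. Then either $n$ is a prime power and the cycle type is one of at most two types depending only on $n$, or $n=(q^d-1)/(q-1)$ for a prime power $q$ and the cycle lengths are
\[
\frac{q^{d_1}-1}{q-1},\quad\frac{q^{d_2}-1}{q-1},\quad\frac{(q^{d_1}-1)(q^{d_2}-1)}{q-1},\qquad\textrm{with }d_1+d_2=d.
\]
In particular, only $O(\log^2n)$ such types arise as $H$ varies.
\end{enumerate}
\end{lemma}
\begin{proof}
An element as in~(i) has a power of order $\ell$ moving at most $2\ell$ points. However, every non-identity element of $H$ moves at least $(\sqrt n-1)/2$ points; see~\cite[Sections~5.3 and~5.4]{DM}. Part~(ii) is a consequence of the classification in~\cite{GMPSaffine,GMPS}, recorded in~\cite{BPS19} and~\cite[Lemma~3.2]{EM}.
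\end{proof}

The next lemma is also known (compare~\cite[Section~4]{BPS14}).

\begin{lemma}\label{imprim}
Suppose that an element of $W_b$ has two or three cycles. Then its cycle lengths are all divisible by $b$, or all divisible by $n/b$, or are
\begin{equation}\label{shape}
je,\quad(b-j)e,\quad n-be
\end{equation}
for some positive integers $e$ and $j<b$. If the numbers~\eqref{shape} have greatest common divisor $1$, then $\gcd(e,n)=\gcd(j,b)=1$ and $\gcd(n-be,n)=b$.
\end{lemma}
\begin{proof}
If the element is transitive on the blocks, then $n/b$ divides each cycle length. If each cycle is a union of blocks, then $b$ does. Otherwise there are three cycles, two of which together fill $e$ cyclically permuted blocks, and this gives~\eqref{shape}. A prime dividing $\gcd(e,n)$ or $\gcd(j,b)$ divides all three lengths, and the last assertion follows.
\end{proof}

\begin{lemma}\label{partners}
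Let $0\ne x\in\Z_n$ and $d=\gcd(x,n)$. With at most $n^{o(1)}$ exceptions, the partners of $x$ have the form $ju$, where $1\le j<d$, $\gcd(j,d)=1$, and $u$ is one of at most two units of $\Z_n$ depending only on $x$. Hence $x$ has at most $2\varphi(d)+n^{o(1)}$ partners, and there are at most $n^{1+o(1)}$ exceptional triples.
\end{lemma}
\begin{proof}
Primitive groups account for $O(\log^2n)$ partners. For any other partner $y$, there is a sign $\sigma$ such that $\sigma x$ and $\sigma y$ are two of the terms of~\eqref{shape}. Let $v\in\{1,\ldots,n-1\}$ represent $\sigma x$. If $v$ is the term $n-be$, then $b=d$ and $e=(n-v)/d$, so $y$ has the stated form with $u=\sigma e$. Otherwise $e\mid v$, and there are at most $2\tau(n)\tau(v)$ possibilities for $y$. Finally, $\sum_{x\in\Z_n}\gcd(x,n)\le n\tau(n)$.
\end{proof}

\begin{notation}\label{not}
Let $G=\Sym(n)$ with $n$ even, or $G=\Alt(n)$ with $n$ odd. Let $\C$ be a basic set of size $\gamma(G)$ consisting of maximal subgroups, which we identify with their conjugates. Let $t$ be the number of transitive members of $\C$. As $G$ contains an $n$-cycle, $t\ge1$. The intransitive members have the form $P_k\cap G$ with $k<n/2$. Let $X$ be the set of all $k\in\{1,\ldots,n-1\}$ such that no member of $\C$ fixes a $k$-set. Then $X=-X$ in $\Z_n$, and
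\begin{equation}\label{count}
\gamma(G)=\frac{n-1-|X|}{2}+t.
\end{equation}
A permutation with three cycles lies in $G$, and it is odd when $n$ is even. Therefore \emph{every coprime triple with entries in $X$ is exceptional}, and its type occurs in a transitive member of $\C$.
\end{notation}

We conclude with three standard results on sumsets. If $r$ is prime and $A,B\subseteq\Z_r$ are non-empty, then $|A+B|\ge\min\{r,|A|+|B|-1\}$ by the Cauchy--Davenport theorem~\cite[Section~5.1]{TV}. By a theorem of Dias da Silva and Hamidoune~\cite{DH}, at least $\min\{r,2|A|-3\}$ residues are sums of two distinct elements of $A$. Finally, let $A,B,C$ be non-empty subsets of a finite abelian group $K$ such that $A\times B\times C$ contains no triple. Then
\begin{equation}\label{kn}
|A|+|B|+|C|\le(1+1/\ell)|K|,
\end{equation}
where $\ell$ is the smallest prime divisor of $|K|$. Indeed $A+B$ is disjoint from $-C$, so its stabiliser $S$ is a proper subgroup, and Kneser's theorem~\cite[Section~5.1]{TV} gives $|A+B|\ge|A|+|B|-|S|$.

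\section{Residues with a common prime divisor}\label{sec3}

The main result of this section is Lemma~\ref{common}. For a finite set $S$ of primes, put $R(S)=\prod_{q\in S}(1-1/q)^{-1}-1$.

\begin{lemma}\label{tail}
Let $p$ be an odd prime and let $Q$ be a finite set of primes greater than $p$. Form a random subset $S$ of $Q$ by including each $q$ independently with probability $1/q$. Then $\Pr(R(S)\ge v)\le1/(1+pv)$ for every $v\ge0$.
\end{lemma}
\begin{proof}
We use induction on $|Q|$, the case $Q=\emptyset$ being clear. Let $q=\min Q$. As $p\le q-2$, it suffices to bound the probability by $1/(1+(q-2)v)$. We apply the inductive hypothesis to $Q\setminus\{q\}$ with $q$ in place of $p$. If $q\in S$, then $R(S)\ge v$ is equivalent to $R(S\setminus\{q\})\ge((q-1)v-1)/q$.

If $v\le1/(q-1)$, then the probability is at most
\[
\frac{q-1}{q(1+qv)}+\frac1q=\frac{1+v}{1+qv}.
\]
This suffices, since $(q-2)v\le1$ gives $(1+v)(1+(q-2)v)\le1+qv$.

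Otherwise put $w=1/v<q-1$. The probability is at most
\[
\frac wq\left(\frac{q-1}{w+q}+\frac1{q-1}\right).
\]
This is at most $w/(w+q-2)$ if and only if $(w-1)(w+q)\le2(q-1)^2$, which holds because $(q-2)(2q-1)\le2(q-1)^2$.
\end{proof}

\begin{lemma}\label{common}
Let $n$ be even with smallest odd prime divisor $p$, and let $x\in\Z_n$ be coprime to $2p$. The number of odd $y\in\Z_n$ such that $\gcd(x,y,n)>1$ and either $p\mid y$ or $\theta(y)\le\theta(x)$ is at most
\[
\frac n{2p}-\frac{\theta(x)\,n}{p^2(p+1)}.
\]
\end{lemma}
\begin{proof}
Write $\theta=\theta(x)$ and $R=1/\theta-1$. If $R=0$ there are no such $y$, so assume that $R>0$. Choose an odd $y$ uniformly at random. The events $q\mid y$, for the odd primes $q\mid n$, are independent and have probabilities $1/q$. Given that $p\mid y$, the probability that $y$ is counted is $1-\theta$.

Now condition on $p\nmid y$. For each prime $q\mid\gcd(x,n)$, let $E_q$ be the event that $q$ is the smallest prime divisor of $\gcd(x,y,n)$. These events have total probability $1-\theta=\theta R$. Given $E_q$, the set $S$ of prime divisors of $\gcd(y,n)$ other than $q$ is distributed as in Lemma~\ref{tail}, for a suitable $Q$. The inequality $\theta(y)\le\theta$ says that $R(S)\ge((q-1)R-1)/q$, and the right-hand side is non-negative. So its conditional probability is at most
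\[
\frac{q}{q-p+p(q-1)R}\le\frac{q}{p(q-1)R}\le\frac{p+2}{p(p+1)R}.
\]
Altogether, $y$ is counted with probability at most
\[
\frac{1-\theta}{p}+\frac{p-1}{p}\cdot\frac{\theta(p+2)}{p(p+1)}=\frac1p-\frac{2\theta}{p^2(p+1)}.\qedhere
\]
\end{proof}

\section{Symmetric groups of even degree}\label{sec4}

In this section $n$ and $p$ are as in Theorem~\ref{MAIN}, and we use Notation~\ref{not} with $G=\Sym(n)$. Let $O$ be the set of odd elements of $X$, and let $Z$ be the set of even elements of $\Z_n$ that are \emph{not} in $X$. Thus $0\in Z$ and $|X|=n/2+|O|-|Z|$. By~\eqref{count} and~\eqref{upper},
\begin{equation}\label{star}
|O|-|Z|=\frac n{2p}+2t-5+2(g(n)-|\C|)\ge\frac n{2p}-3.
\end{equation}
We repeatedly use the following consequence of Notation~\ref{not}:
\begin{equation}\label{sum}
\textrm{if $x,y\in O$, $\gcd(x,y,n)=1$ and $y$ is not a partner of $x$, then $x+y\in Z$.}
\end{equation}

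\begin{lemma}\label{standard}
Suppose that $O\subseteq r\Z_n$ for some odd prime $r\mid n$. Then $|\C|=g(n)$. If moreover $p\le n^{9/10}$, then the intransitive members of $\C$ are as in Theorem~\ref{MAIN}.
\end{lemma}
\begin{proof}
The set $\C$ contains all $P_k$ with $k<n/2$ and $\gcd(k,2r)=1$. There are $\frac n4(1-\frac1r)\ge g(n)-2$ of these, so $\C$ has at most two further members. If it has two, then $r=p$ and $|\C|=g(n)$. In particular both assertions hold if $t\ge2$.

Suppose that $t=1$, and let $H$ be the transitive member. It contains an $n$-cycle, so it does not contain $\Alt(n)$. At most one further member is intransitive, so there is a prime $\ell<n^{1/3}$ with $\ell\nmid n$ and $2\ell\in X$. Then $H$ contains an element of type $(2\ell,n-2\ell)$, and Lemmas~\ref{prim}(i) and~\ref{imprim} give $H=W_2$ or $H=W_{n/2}$. As $n\ne2r$, the group $H$ contains no element of type $(k,n-k)$ with $\gcd(k,n)=r$. Hence $\C$ contains the corresponding $\varphi(n/r)/2\ge1$ groups $P_k$. It follows that $r=p$, $|\C|=g(n)$ and $\varphi(n/p)=2$. The last equation gives $n\le6p$, so $p>n^{9/10}$.
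\end{proof}

\begin{proposition}\label{small}
If $p\le n^{1/7}$, then $O\subseteq p\Z_n$.
\end{proposition}
\begin{proof}
Let $B$ be the set of $y\in\Z_n$ with $\gcd(y,n)>\sqrt n$, so that $|B|\le\tau(n)\sqrt n$. Suppose that $O\setminus(B\cup p\Z_n)$ is non-empty, and choose $x$ in this set with $\theta(x)$ as large as possible. Every $y\in O\setminus B$ with $\gcd(x,y,n)>1$ is counted in Lemma~\ref{common}, and $x$ has at most $n^{1/2+o(1)}$ partners. By~\eqref{sum},
\[
|O|-|Z|\le\frac n{2p}-\frac{\theta(x)\,n}{p^2(p+1)}+n^{1/2+o(1)}.
\]
The subtracted term is at least $n^{4/7-o(1)}$, which contradicts~\eqref{star}.

Thus $O\subseteq B\cup p\Z_n$. Now~\eqref{star} shows that $|Z|\le n^{1/2+o(1)}$, and that $O$ contains all but at most $n^{1/2+o(1)}$ of the $n/(2p)$ odd multiples of $p$.

Suppose that $x\in O\setminus p\Z_n$, and put $d=\gcd(x,n)$. Then $d$ is coprime to $2p$, so $d\le n/6$. Exactly $\theta(x)n/(2p)$ odd multiples of $p$ in $\Z_n$ are coprime to $d$. A partner $ju$ as in Lemma~\ref{partners} is an odd multiple of $p$ only if $j\equiv p\pmod{2p}$. By inclusion--exclusion, there are $\varphi(d)/(2p)+O(\tau(d))$ such $j<d$ coprime to $d$. Since $\varphi(d)=\theta(x)d$, we deduce from~\eqref{sum} that
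\[
|Z|\ge\frac{\theta(x)(n-2d)}{2p}-n^{1/2+o(1)}\ge n^{6/7-o(1)},
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{medium}
If $n^{1/7}<p\le n^{9/10}$, then $O\subseteq r\Z_n$ for some odd prime $r\mid n$.
\end{proposition}
\begin{proof}
If $O$ contained a unit, then~\eqref{sum} and Lemma~\ref{partners} would give $|O|-|Z|\le n^{o(1)}$, contrary to~\eqref{star}. So each element of $O$ is divisible by one of the at most six odd prime divisors of $n$. We may assume that there are at least two of these, and then $n/p>\sqrt n$. Choose one of them, $r$, such that $O_r=O\cap r\Z_n$ is as large as possible. By~\eqref{star}, $|O_r|\ge n/(13p)$.

Suppose that $O\setminus O_r$ meets exactly $k>0$ residue classes modulo $r$. Since $O=-O$, we have $k\ge2$. Each of these classes contains at most $6n/p^2=o(|O_r|)$ elements of $O$, so $|O|\le|O_r|+k\cdot o(|O_r|)$.

Let $x\in O\setminus O_r$ and $d=\gcd(x,n)\le n/(2r)$. At most $6n/p^2$ elements $y\in O_r$ have $\gcd(x,y,n)>1$. By Lemma~\ref{partners}, at most $2d/r+n^{o(1)}\le n/p^2+n^{o(1)}$ of them are partners of $x$. So by~\eqref{sum} the class of $x$ modulo $r$ contains at least $(1-o(1))|O_r|$ elements of $Z$. Thus $|Z|\ge k(1-o(1))|O_r|>|O|$, contradicting~\eqref{star}.
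\end{proof}

In the remaining case $n/(2p)$ may be as small as $2$, so the exceptional triples have to be counted exactly.

\begin{proposition}\label{large}
If $p>n^{9/10}$, then $|\C|=g(n)$.
\end{proposition}
\begin{proof}
Here $n=hp$, where $h\ge4$ is a power of $2$ and $h^2<p$. Suppose that $|\C|<g(n)$. By Lemma~\ref{standard}, the set $U=O\setminus p\Z_n$ is non-empty, and it consists of units. There are $h/2$ odd multiples of $p$, so~\eqref{star} gives
\begin{equation}\label{star2}
|O|-|Z|\ge h/2+2t-3\quad\textrm{and}\quad|U|-|Z|\ge2t-3\ge-1.
\end{equation}
Let $\Delta\le n^{o(1)}$ be the largest number of partners of a unit.

\smallskip
\noindent\emph{Step 1: $|U|\le4\Delta+2$.} Suppose not. For $w\in\Z_n$ put $D(w)=|(U+w)\setminus U|$. Then $D(w+w')\le D(w)+D(w')$, and $D(w)<|U|$ if and only if $w\in U-U$. For $x\in U$ we have $|(U+x)\setminus Z|\le\Delta$ by~\eqref{sum}, and hence $|Z\setminus(U+x)|\le\Delta+1$ by~\eqref{star2}. Thus $D(w)\le2\Delta+1$ for all $w\in U-U$. It follows that $U-U$ is closed under addition. It contains $2x$ for a unit $x$, so $U-U=2\Z_n$. Therefore
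\[
|U|^2=\sum_{w\in2\Z_n}|U\cap(U+w)|\ge\frac n2(|U|-2\Delta-1).
\]
This gives first $|U|>n/4$ and then $|U|\ge n/2-4\Delta-2$.

Let $z\in X$ be even and put $d=\gcd(z,n)$. Each element of $U\cap(U-z)$ is a partner of $z$, so $n/2-n^{o(1)}\le2\varphi(d)\le d$ by Lemma~\ref{partners}. Hence $z=n/2$, and $|Z|=n/2-1$. As $\varphi(n)\le n/2-2$, it follows from~\eqref{star2} that $t=1$ and that $U$ contains every unit. The only transitive member of $\C$ then contains an $n$-cycle and an element of type $(3,n-3)$. This contradicts Lemmas~\ref{prim}(i) and~\ref{imprim}.

In particular, $|U|$ and $|Z|$ are at most $n^{o(1)}$.

\smallskip
\noindent\emph{Step 2: partners in $U$.} If $n=(q^d-1)/(q-1)$, then $d$ is even because $n$ is. If $d\ge4$, then $n$ is the product of $q^{d/2}+1$ and $(q^{d/2}-1)/(q-1)$. Both factors are at most $n^{2/3}+1<p$, which is impossible. So the only type that can arise in Lemma~\ref{prim}(ii) is $(1,1,n-2)$, and this has the form~\eqref{shape} with $b=2$.

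Let $x,y\in U$ be partners with $p\nmid x+y$. By Lemma~\ref{imprim}, we have $jy=(b-j)x$ in $\Z_n$, where $b=\gcd(x+y,n)$ divides $h$ and $j$ is odd with $1\le j<b$. Since $h^2<p$, the residues of $x$ and $y$ modulo $p$ determine the reduced fraction $(b-j)/j$. Also $j$ is a unit of $\Z_n$. We conclude that:
\begin{enumerate}
\item[(a)] each $x\in U$ has at most one partner in $U$ in each residue class modulo $p$ other than that of $-x$;
\item[(b)] distinct $x,y\in U$ with $p\nmid x+y$ and $x+y\equiv2\pmod4$ are not partners.
\end{enumerate}

\smallskip
\noindent\emph{Step 3: $t\le2$.} By~\eqref{star2}, it suffices to show that $|Z|\ge|U|-2$. Let $V_i\subseteq\Z_p$ be the set of classes containing at least $i$ elements of $U$. Then $|U|=\sum_i|V_i|$ and $2\le|V_1|\le n^{o(1)}$.

Suppose that $V_2\ne\emptyset$. By~(a) and~\eqref{sum}, each non-zero class in $V_1+V_i$ contains at least $i-1$ elements of $Z$. Summing over those $i\ge2$ with $V_i\ne\emptyset$, and using $0\in Z$ and the Cauchy--Davenport theorem, we obtain
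\[
|Z|\ge1+\sum_i(|V_1|+|V_i|-2)\ge|U|-1.
\]

Suppose that $V_2=\emptyset$, and let $U_1$ consist of the $|U|/2$ elements of $U$ congruent to $1$ modulo $4$. These are distinct modulo $p$. No two of them have sum divisible by $p$, because for $x\in U_1$ the only element of $U$ in the class of $-x$ is $-x\notin U_1$. By~(b) and~\eqref{sum}, each sum of two distinct elements of $U_1$ lies in $Z\setminus\{0\}$. The theorem of Dias da Silva and Hamidoune now gives $|Z|\ge1+2|U_1|-3=|U|-2$.

\smallskip
\noindent\emph{Step 4: the transitive members.} Fix $x\in U$. The type $(x,n-x)$ occurs in a transitive member $H$ of $\C$, which is primitive by Lemma~\ref{imprim}.

As $|Z|\le n^{o(1)}$, there is an odd prime $\ell<n^{1/3}$ with $2\ell\in X$. There are at least $n/7$ ordered pairs $(y,z)$ of positive even integers coprime to $\ell$ with $2\ell+y+z=n$. Choose one such that neither $y$ nor $z$ lies in $Z$ or has the form $n-be$ with $b\mid n$ and $e\mid2\ell$. This excludes only $n^{o(1)}$ pairs. Some transitive member of $\C$ contains a permutation of type $(2\ell,y,z)$. This permutation is odd, so by Lemma~\ref{prim}(i) the member is some $W_b$. By Lemma~\ref{imprim} and the choice of $(y,z)$, either $b$ or $n/b$ divides $2\ell$. Thus $b\in\{2,n/2\}$.

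By Step~3, we have $t=2$, and the transitive members are $H$ and $W_b$. Let $y\in O$ with $x+y\notin Z$. Then the type of $(x,y,-x-y)$ occurs in $H$ or in $W_b$. By Step~2 and Lemma~\ref{imprim}, it is $(e,e,n-2e)$ or $(j,n/2-j,n/2)$, and so $y=x$ or $y=n/2-x$. Hence $|O|-|Z|\le2$, whereas~\eqref{star2} gives $|O|-|Z|\ge h/2+1\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
If $p\le n^{9/10}$, then both assertions follow from Propositions~\ref{small} and~\ref{medium} and Lemma~\ref{standard}. If $p>n^{9/10}$, then Proposition~\ref{large} applies.
\end{proof}

\begin{remark}\label{fourp}
Let $n=4p$. An odd permutation is either an $n$-cycle or has at least three cycles, and in the latter case it fixes a non-empty proper subset of even size. So $\Alt(n)$, $W_{n/2}$ and the groups $P_k$ with $k<n/2$ even form a basic set, of size $p+1=g(n)$. Thus the second assertion of Theorem~\ref{MAIN} needs a restriction on $p$.
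\end{remark}

\section{Kneser's theorem for coprime triples}\label{sec5}

The main result of this section is Proposition~\ref{product}, which we prove by adjoining one prime at a time, in increasing order. The next lemma treats a single prime. Its second case adapts the level-set argument familiar from proofs of the Brunn--Minkowski inequality.

\begin{lemma}\label{oneprime}
Let $r\ge5$ be prime, let $L=r/(r+2)$, and let $f_1,f_2,f_3:\Z_r\to[0,L]$ have means $\alpha_1,\alpha_2,\alpha_3\ge2/(r+2)^2$. Suppose that $f_1(a)+f_2(b)+f_3(c)\le1$ for every triple $(a,b,c)\ne(0,0,0)$ at which all three values are positive. Then $\alpha_1+\alpha_2+\alpha_3\le1$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_1+\alpha_2+\alpha_3$.

\smallskip
\noindent\emph{Case 1: some mean, say $\alpha_3$, is at most $L/r$.} Suppose first that $f_3(c)\ge1-L$ for some $c$. Then $f_1(a)+f_2(-a-c)\le L$ for all $a\ne0$, whether or not these two values are positive. So $r(\alpha_1+\alpha_2)\le(r+1)L$ and $\alpha\le1$. We may therefore assume that $f_3<1-L$. Then
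\begin{equation}\label{three}
f_1(a)+f_2(b)+f_3(c)\le1\quad\textrm{for every non-zero triple with }f_3(c)>0.
\end{equation}
Let $f_3(c_1)\ge f_3(c_2)$ be the two largest values of $f_3$ on $\Z_r\setminus\{0\}$, with $c_1\ne c_2$. If $f_3(c_1)\ge\alpha_3$, then averaging~\eqref{three} with $c=c_1$ gives the result. So assume that $f_3(c_1)<\alpha_3$, and hence that $f_3(0)>\alpha_3$.

Suppose that $f_3(c_2)>0$. There is $i\in\{1,\ldots,r-2\}$ with $ic_1+c_2=0$. Let $\pi$ be the permutation of $\Z_r$ given by the cycle $(0,c_1,2c_1,\ldots,ic_1)$. The $r$ triples $(a,-\pi(a),\pi(a)-a)$ are non-zero, and their third entries take precisely the values $0,c_1,c_2$. The sum of $f_3$ over these third entries is at least $f_3(0)+f_3(c_1)+(r-2)f_3(c_2)\ge r\alpha_3$. Summing~\eqref{three} over the $r$ triples gives $\alpha\le1$.

Suppose that $f_3(c_2)=0$. Then $f_3(0)>(r-1)\alpha_3$. Applying~\eqref{three} to $(a,-a,0)$ for $a\ne0$, we get
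\[
r\alpha\le2L+(r-1)\bigl(1-(r-1)\alpha_3\bigr)+r\alpha_3=r+\frac{r-2}{r+2}-(r^2-3r+1)\alpha_3.
\]
This is at most $r$, since $2(r^2-3r+1)\ge r^2-4$ for $r\ge5$.

\smallskip
\noindent\emph{Case 2: all three means exceed $L/r$.} Let $F_i=\max f_i$, labelled so that $F_1\ge F_2\ge F_3$. We may assume that $D=F_1+F_2+F_3-1$ is positive. Let $M$ be the largest number in $(0,F_2]$ such that $M+M'/2\le D$, where $M'=\min\{M,F_3\}$. Put $M_1=M_2=M$ and $M_3=M'$.

Choose vectors $v_1,v_2,v_3\in\mathbb{R}^3$ with sum zero and with $|v_i|=M_i/2$. Let $\omega$ be a uniformly random unit vector, and put $s_i=F_i-M_i/2+v_i\cdot\omega$. By Archimedes' theorem on the area of a spherical zone, $s_i$ is uniformly distributed on $[F_i-M_i,F_i]$. Moreover $s_i\ge0$ and $s_1+s_2+s_3\ge1$.

The sets $A_i=\{a\mid f_i(a)>s_i\}$ are almost surely non-empty, and $A_1\times A_2\times A_3$ contains no non-zero triple. Hence $|A_1|+|A_2|\le r+1$, since otherwise each residue would have two representations in $A_1+A_2$. As $(A_1+A_2)\cap(-A_3)\subseteq\{0\}$, the Cauchy--Davenport theorem gives $|A_1|+|A_2|+|A_3|\le r+2$.

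Let $\beta_i$ be the expectation of $|A_i|/r$. Then $\beta_1+\beta_2+\beta_3\le1+2/r$ and $\beta_3\ge1/r$. Writing $\alpha_i$ as the integral of the densities of the level sets of $f_i$, we see that $\alpha_i\le F_i-M_i+M_i\beta_i$. Therefore
\begin{equation}\label{level}
\alpha\le F_1+F_2+F_3-M-M'+\frac{2M}{r}-(M-M')\beta_3.
\end{equation}
If $M=F_2$, then $M'=F_3$, and~\eqref{level} gives $\alpha\le F_1+(F_2+F_3)/r\le1$.

Otherwise $D=M+M'/2$. Put $w=M'/M$. By~\eqref{level}, it suffices to show that
\[
w/2+(1-w)\beta_3\ge2/r.
\]
This is clear if $w=1$. If $w<1$, then $M'=F_3$, so $\beta_3=\alpha_3/F_3>L/(rF_3)\ge1/(rw)$. The required inequality now follows from $rw/2+1/w\ge\sqrt{2r}>3$.
\end{proof}

Fix $\varepsilon\in(0,1]$. We say that three real numbers are \emph{$\delta$-small} if one of them is at most $\delta$ or their sum is at most $1+\varepsilon$. This property is preserved when $\delta$ increases.

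\begin{proposition}\label{product}
Let $p\ge5$ with $2/p\le\varepsilon$, and let $N$ be a squarefree positive integer with no prime divisor less than $p$. Let $f_1,f_2,f_3:\Z_N\to[0,1]$. If $f_1(a),f_2(b),f_3(c)$ are $(\varepsilon/2-1/p)$-small for every coprime triple $(a,b,c)$ in $\Z_N$, then the means of $f_1,f_2,f_3$ are $(\varepsilon/2)$-small.
\end{proposition}
\begin{proof}
We prove by induction on $N$ that the means are $(\varepsilon/2-1/s)$-small whenever $s\ge p$ and $s\ge q+2$ for all primes $q\mid N$. This is clear for $N=1$.

Let $r$ be the largest prime divisor of $N>1$, and put $\delta=\varepsilon/2-1/r\ge0$. For $a\in\Z_r$, let $\bar f_i(a)$ be the mean of $f_i$ over the class of $a$ modulo $r$. By the Chinese Remainder Theorem and the inductive hypothesis for $N/r$, the numbers $\bar f_1(a),\bar f_2(b),\bar f_3(c)$ are $\delta$-small for every non-zero triple $(a,b,c)$ in $\Z_r$.

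Suppose that the mean of each $f_i$ exceeds $\varepsilon/2-1/(r+2)=\delta+2/(r(r+2))$. Put
\[
\kappa=1+\varepsilon-3\delta=1+2/r-\delta.
\]
The functions $\max\{\bar f_i-\delta,0\}/\kappa$ take values at most $(1-\delta)/\kappa\le r/(r+2)$, and their means are at least $2/(r+2)^2$. So they satisfy the hypotheses of Lemma~\ref{oneprime}. Hence the means of the $f_i$ have sum at most $3\delta+\kappa=1+\varepsilon$.
\end{proof}

\begin{theorem}\label{kneser}
Let $m$ have smallest prime divisor $p\ge5$. Suppose that $A,B,C\subseteq\Z_m$ each have more than $m/p$ elements, and that $|A|+|B|+|C|>(1+2/p)m$. Then $A\times B\times C$ contains a coprime triple.
\end{theorem}
\begin{proof}
Let $N$ be the product of the prime divisors of $m$, and let $\varepsilon=2/p$. Let $f_1,f_2,f_3$ give the densities of $A,B,C$ in the classes modulo $N$. If there is no coprime triple, then by~\eqref{kn} the values of the $f_i$ at each coprime triple in $\Z_N$ are $0$-small. Proposition~\ref{product} now contradicts the hypotheses.
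\end{proof}

The constant $1+2/p$ is best possible. To see this, take the preimages of three intervals $\{0,\ldots,i\}$, $\{0,\ldots,j\}$, $\{0,\ldots,k\}$ of $\Z_p$ with $i,j,k\ge1$ and $i+j+k=p-1$.

\section{Alternating groups}\label{sec6}

We start with two constructions. Both are variants of~\cite[Proposition~2.5]{EM}, and the second uses a set of residues modulo $8$ considered by Long and Wagner~\cite{LW}. We write $\omega(n)$ for the number of prime divisors of $n$.

\begin{proposition}\label{constructions}
\begin{enumerate}
\item[(i)] If $n$ is odd and $9\mid n$, then $\gamma(\Alt(n))\le(5n+9)/18$.
\item[(ii)] If $8\mid n$, then $\gamma(\Alt(n))\le3n/16+\varphi(n)/2+\omega(n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The groups $P_k$ and $W_b$ contain odd permutations, so their conjugates under $\Sym(n)$ and under $\Alt(n)$ are the same. It therefore suffices to cover the cycle types of even permutations by such groups.

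(i) Take $W_3$ and the $(5n/9-1)/2$ groups $P_k$ with $k<n/2$ and $k\equiv0,\pm1,\pm2\pmod9$. The $n$-cycles are covered by $W_3$. Any other even permutation has at least three cycles. Suppose that it is not covered by these $P_k$. Choose any cycle and divide the others into two non-empty sets. The three total lengths lie in $\{3,4,5,6\}$ modulo $9$ and have sum $0$, so they are all congruent to $3$ or all congruent to $6$. Thus every cycle length is divisible by $3$, and the permutation is covered by $W_3$.

(ii) Take $W_q$ for each prime $q\mid n$, and $P_k$ for each $k\le n/2$ with $\gcd(k,n)=1$ or $k\equiv0,\pm2\pmod8$. These cover all permutations with two cycles. Any other even permutation has at least four cycles; let $a,b,c$ be the lengths of three of them. If it is not covered, then each non-empty subsum of $a,b,c$ is odd or congruent to $4$ modulo $8$. If two of $a,b,c$ are even, then their sum is divisible by $8$. If exactly one is even, then $a+b+c$ is divisible by $8$. If all are odd, then two are congruent modulo $4$, and their sum is congruent to $2$ modulo $4$. Each case is a contradiction.
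\end{proof}

\begin{remark}\label{false}
Let $n$ be $8$ times the product of the primes between $5$ and $z$, and let $z\to\infty$. Then $\varphi(n)=o(n)$, so $\gamma(\Alt(n))\le3n/16+o(n)$, whereas $g(n)=n/5+2$. This disproves~\cite[Conjecture~2]{BPS14}. Together with Theorem~\ref{MAIN}, it also shows that $\gamma(\Alt(n))<\gamma(\Sym(n))$ for infinitely many even $n$, answering a question in~\cite[Section~1]{BPS14}.
\end{remark}

For the lower bounds we use Green's arithmetic removal lemma~\cite[Theorem~1.5]{Green}. It states that for each $\eta>0$ there is $\rho>0$ with the following property. If $A,B,C$ are subsets of a finite abelian group $K$ and $A\times B\times C$ contains at most $\rho|K|^2$ triples, then all of these triples can be destroyed by deleting at most $\eta|K|$ elements from each set.

\begin{proof}[Proof of Theorem~\ref{ALT}]
The upper bounds in (i), (ii) and (iii) follow from Proposition~\ref{constructions}(i), from~\eqref{upper} and from~\cite[Theorem~A]{BP}, respectively.

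For the lower bounds we use Notation~\ref{not} with $G=\Alt(n)$. Put $\varepsilon_0=\max\{2/p,1/3\}$ if $9\mid n$, and $\varepsilon_0=2/p$ otherwise. In each case the claimed bound is $(2-\varepsilon_0)n/6-o(n)$. Fix $\eta\in(0,1/10)$ and put $\varepsilon=\varepsilon_0+3\eta$. By~\eqref{count}, it suffices to show that $|X|\le(1+\varepsilon)n/3$ when $n$ is large in terms of $\eta$.

Let $\rho$ be given by the removal lemma, and fix an integer $z\ge2/\rho$. Let $N$ be the product of the primes $q\mid n$ with $5\le q\le z$, let $k=\gcd(n,3)$, and let $K=kN\Z_n$. The index of $K$ is bounded in terms of $\eta$, and every prime divisor $\ell$ of $|K|$ satisfies $1/\ell\le\varepsilon_0$.

Take three cosets of $K$ which form a coprime triple in $\Z_{kN}$. They contain $|K|^2$ triples of $\Z_n$. If such a triple is not coprime, then its entries are divisible by a prime $q\mid n$ with $q>z$. The proportion of these is at most $\sum_{q>z}q^{-2}\le\rho/2$. By Lemma~\ref{partners}, at most $n^{1+o(1)}$ coprime triples have all their entries in $X$. So, for large $n$, at most $\rho|K|^2$ of the triples in the three cosets have all their entries in $X$. We translate the cosets to $K$, using representatives with sum zero, and apply the removal lemma and~\eqref{kn}. This shows that the densities of $X$ in the three cosets are $\eta$-small. Note that $\eta\le\varepsilon/2-1/p$.

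For $i\in\Z_k$, let $\alpha_i$ be the density of $X$ in the class of $i$ modulo $k$. Then $\alpha_a,\alpha_b,\alpha_c$ are $(\varepsilon/2)$-small for every coprime triple $(a,b,c)$ in $\Z_k$. This is immediate if $N=1$, and otherwise it follows from Proposition~\ref{product}.

If $k=1$, we obtain $|X|/n=\alpha_0\le\max\{\varepsilon/2,(1+\varepsilon)/3\}=(1+\varepsilon)/3$. Now let $k=3$. Since $X=-X$, we have $\alpha_1=\alpha_2$, so $3|X|/n=\alpha_0+2\alpha_1$. The triple $(1,1,1)$ gives $\alpha_1\le(1+\varepsilon)/3$. The triple $(0,1,2)$ shows that $\alpha_0+2\alpha_1\le1+\varepsilon$, or $\alpha_1\le\varepsilon/2$, or $\alpha_0\le\varepsilon/2$. The second alternative implies the first because $\alpha_0\le1$. So does the third, because $\varepsilon/2+2(1+\varepsilon)/3\le1+\varepsilon$. Hence $|X|\le(1+\varepsilon)n/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} D.~Bubboloni and C.~E.~Praeger, Normal coverings of finite symmetric and alternating groups, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 2000--2024.

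\bibitem{BPS13} D.~Bubboloni, C.~E.~Praeger and P.~Spiga, Normal coverings and pairwise generation of finite alternating and symmetric groups, \emph{J. Algebra} \textbf{390} (2013), 199--215.

\bibitem{BPS14} D.~Bubboloni, C.~E.~Praeger and P.~Spiga, Conjectures on the normal covering number of the finite symmetric and alternating groups, \emph{Int. J. Group Theory} \textbf{3} (2014), 57--75; arXiv:1310.2911.

\bibitem{BPS19} D.~Bubboloni, C.~E.~Praeger and P.~Spiga, Linear bounds for the normal covering number of the symmetric and alternating groups, \emph{Monatsh. Math.} \textbf{191} (2020), 229--247; arXiv:1903.05187.

\bibitem{BS} D.~Bubboloni and J.~Sonn, Intersective $S_n$ polynomials with few irreducible factors, \emph{Manuscripta Math.} \textbf{151} (2016), 477--492; arXiv:1507.08593.

\bibitem{DH} J.~A.~Dias da Silva and Y.~O.~Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} \textbf{26} (1994), 140--146.

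\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{EM} S.~Eberhard and C.~Mellon, Normal covering numbers for $S_n$ and $A_n$ and additive combinatorics, arXiv:2410.06999.

\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} \textbf{15} (2005), 340--376.

\bibitem{GMPSaffine} S.~Guest, J.~Morris, C.~E.~Praeger and P.~Spiga, Affine transformations of finite vector spaces with large orders or few cycles, \emph{J. Pure Appl. Algebra} \textbf{219} (2015), 308--330.

\bibitem{GMPS} S.~Guest, J.~Morris, C.~E.~Praeger and P.~Spiga, Finite primitive permutation groups containing a permutation having at most four cycles, \emph{J. Algebra} \textbf{454} (2016), 233--251; arXiv:1307.6881.

\bibitem{Kourovka} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{The Kourovka Notebook: Unsolved Problems in Group Theory}, 20th edition, Novosibirsk, 2022.

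\bibitem{LW} J.~Long and A.~Z.~Wagner, The largest projective cube-free subsets of $\Z_{2^n}$, \emph{European J. Combin.} \textbf{81} (2019), 156--171.

\bibitem{TV} T.~Tao and V.~H.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}
\end{document}
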